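\documentclass[twocolumn,aps,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\keV}{\,\mathrm{keV}}
\newcommand{\kms}{\,\mathrm{km/s}}
\newcommand{\vm}{v_{\rm min}}

\begin{document}
\title{Constraining WIMP magnetic moment without a halo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that direct detection alone bounds the magnetic moment $\mu$ of a dark matter particle $N$ for every velocity distribution. Solar gravity and the Earth's orbital motion force a minimum recoil spectrum, which we derive in closed form. It extends to $7\keV$ in xenon for heavy $N$, and it is optimal within a factor 1.55. For exposure spread evenly over the year, published xenon results give $\mu<4.0\times10^{-8}\mu_B\sqrt{m_N/{\rm TeV}}$ for $m_N\ge380\GeV$, and weaker limits down to $75\GeV$. If the halo is assumed only to have no bulk motion, they give $\mu<1.3\times10^{-9}\mu_B\sqrt{m_N/{\rm TeV}}$ for $m_N\ge540\GeV$. No capture or annihilation in the Sun is needed.
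\end{abstract}

\maketitle

\section{Introduction}

Galactic rotation curves, the microwave background and the growth of structure all call for dark matter (DM). Stellar dynamics puts its density near the Sun at roughly $\rho=0.3\GeV/{\rm cm}^3$. Its velocity distribution has never been measured.

If DM is a neutral weakly interacting massive particle (WIMP) $N$ that differs from its antiparticle, it can carry a magnetic moment $\mu$ and scatter on nuclei by photon exchange \cite{early}. Cho, Huh, Kim, Kim and Kyae \cite{Cho} included the nuclear magnetic moment in this process and analyzed the CDMS II data. In terms of $f=\mu m_N/e$, they found $f\lesssim1.04\times10^{-2}$ at $m_N=100\GeV$ and $f\lesssim1.4\times10^{-3}$ at $21\GeV$.\footnote{This normalization of $f$ is the one in the cross section of Ref.~\cite{Cho}. The value at $21\GeV$ is the stronger of the two quoted there.} Xenon detectors have since gone much further. PandaX-4T reached $4.8\times10^{-10}\mu_B$ at its most sensitive mass \cite{PandaXlum}, where $\mu_B=e/2m_e$, and other searches have been recast or rescaled \cite{IRT,paleo}.

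All of these limits assume a Maxwellian halo. They can fail if DM moves slowly relative to the Sun, as it does in a dark disk \cite{disk}, because the recoils then fall below threshold.

Several methods address this problem. One constrains the product of the coupling and a velocity integral \cite{FLW}. It has been applied to magnetic moments \cite{DGGH}, but it does not bound $\mu$ itself. Another allows a bounded departure from the Maxwellian \cite{Herrera}. Limits valid for every distribution were introduced by Ferrer, Ibarra and Wild \cite{FIW} and extended in Refs.~\cite{IR,KKS,Choi}. These works decompose the halo into streams, as we do, and cover the slow streams with neutrinos from DM captured in the Sun. The second signal is regarded there as indispensable \cite{KKS,Choi}. It is absent, however, for asymmetric DM, and it is strongly suppressed for annihilation into $e^+e^-$, the dominant channel in the model of Ref.~\cite{Cho}. Detectors with very low thresholds have also been proposed to reach slow DM \cite{slow}.

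Here we show that existing xenon detectors suffice. A halo particle reaches the Earth's orbit with at least the solar escape speed, $42\kms$, and no stream can follow the Earth all the way round. Focusing by the Sun is well known \cite{Danby,SW}, and its effect on the annual modulation has been studied for particular halos \cite{focus}. Our contribution is a lower bound on the focused recoil spectrum that holds for all halos. To our knowledge it gives the first direct-detection limit on $\mu$ that is independent of the velocity distribution. For a Maxwellian halo we claim no improvement on Refs.~\cite{PandaXlum,IRT,paleo}.

Section~\ref{sec:mm} isolates a part of the cross section that the other usual interactions cannot cancel. Section~\ref{sec:dens} bounds the density and speed of $N$ at the Earth. Section~\ref{sec:rate} converts published results into limits on $\mu$, and Sec.~\ref{sec:con} concludes. The flow past the Sun is derived in the Appendix.

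\section{Magnetic moment of $N$}\label{sec:mm}

Let $N$ have spin $j$ and magnetic moment operator $\mu\vec S/j$. For a Dirac fermion this corresponds to
\begin{equation}
{\cal L}=\frac{\mu}{2}\,\overline N\sigma^{\alpha\beta}NF_{\alpha\beta}.
\end{equation}
We consider non-relativistic elastic scattering on a nucleus of mass $M$ and charge $Ze$. Let $\vec v$ be the incident velocity, $m_r$ the reduced mass, and $E=q^2/2M$ the recoil energy. The component of $\vec v$ along the momentum transfer $\vec q$ has magnitude
\begin{equation}
\vm=\frac{1}{m_r}\sqrt{\frac{ME}{2}} .
\end{equation}

The Born amplitude $T$ is a matrix in the spins of $N$ and the nucleus. The unpolarized cross section is
\begin{equation}
\frac{d\sigma}{dE}=\frac{M}{2\pi v^2}\,{\rm tr}\,T^\dagger T ,
\end{equation}
with the trace normalized to ${\rm tr}\,1=1$. In the rest frame of $N$ the moving nuclear charge creates a magnetic field. Up to a phase, it contributes
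\begin{equation}
T_0=ZeF(q)\,\frac{\mu}{j}\,\frac{\vec S\cdot(\vec q\times\vec v)}{q^2},
\end{equation}
where $F$ is the charge form factor.

This term is the identity in nuclear spin, and it is linear in the component of $\vec S$ normal to the scattering plane. It is therefore orthogonal under the trace to the following terms (cf. Ref.~\cite{EFT}):
\begin{itemize}
\item terms traceless in nuclear spin, which include the nuclear magnetic moment and spin-dependent contact interactions;
\item terms independent of $\vec S$, which include a charge radius and spin-independent (SI) contact interactions;
\item terms linear in an in-plane component of $\vec S$, which include the coupling of an electric dipole or an anapole to the nuclear charge;
\item tensors of rank two or more in $\vec S$.
\end{itemize}
For any admixture of these, ${\rm tr}\,T^\dagger T\ge{\rm tr}\,T_0^\dagger T_0$. Only an interaction with the same spin structure as $T_0$ could interfere with it, and we assume there is none.

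Using ${\rm tr}\,S_z^2=j(j+1)/3$ and $|\vec q\times\vec v|^2=q^2(v^2-\vm^2)$, we obtain
\begin{align}
v\frac{d\sigma}{dE}&\ge C_j\frac{\alpha\mu^2Z^2F^2}{E}\,h(v),\label{eq:xs}\\
h(v)&=\max\Big(v-\frac{\vm^2}{v},\,0\Big),
\end{align}
where $C_j=(j+1)/3j$. This agrees with the known cross section \cite{Cho,BKM}, whose $Z^2$ term contains
\begin{equation}
1-\frac{E}{2Mv^2}-\frac{E}{m_Nv^2}=1-\frac{\vm^2}{v^2}+\frac{ME}{2m_N^2v^2}.
\end{equation}

The function $h$ increases with $v$, whereas its analogue for a contact interaction falls as $1/v$. Fast particles thus cannot hide a magnetic moment, and we need no Galactic escape speed. Only the slow particles remain to be controlled.

\section{Local Density}\label{sec:dens}

Outside the influence of the Sun, let $N$ have density $\rho$ and an arbitrary normalized velocity distribution $P(\vec w)$ in the solar frame. As usual, both are taken to be steady and uniform on the scale of the solar system. We neglect the gravity of the planets and any scattering before the detector. Particles bound to the Sun would only add events.

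We first take a point-like Sun, a circular orbit with speed $u=29.8\kms$, and exposure spread evenly over the year. These three simplifications are removed at the end of the section. We use units in which $u$, the orbital radius and $GM_\odot$ all equal one.

A stream with $\vec w=w\hat z$ reaches the Earth's position $\hat r$ as two flows, a direct one ($+$) and one that has swung round the Sun ($-$). Their velocities, and their densities in units of the density far from the Sun, are \cite{Danby,SW}
\begin{align}
\vec V_\pm&=\frac w2\big[(1\pm s)\hat z+(1\mp s)\hat r\big],\label{eq:V}\\
n_\pm&=\frac{(s\pm1)^2}{4s},\qquad s^2=1+\frac{4}{w^2(1-\hat z\cdot\hat r)} .\label{eq:n}
\end{align}
Both flows have speed $V=\sqrt{w^2+2}$. Their speeds in the laboratory are $v_\pm=|\vec V_\pm-\vec u|$. By Eq.~(\ref{eq:xs}), the rate per nucleus obeys
\begin{equation}
\frac{dR}{dE}\ge\frac{\rho}{m_N}\,C_j\frac{\alpha\mu^2Z^2F^2}{E}\,H(\vm),\label{eq:rate}
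\end{equation}
where
\begin{equation}
H=\int d^3w\,P(\vec w)H_{\vec w},\qquad
H_{\vec w}=\Big\langle\sum_\pm n_\pm h(v_\pm)\Big\rangle ,
\end{equation}
and the brackets denote the average over the exposure.

Our main result is that, for every $P$,
\begin{equation}
\boxed{\;H(\vm)\ge\sqrt{3u^2-\vm^2}\;}\label{eq:A}
\end{equation}
whenever $\vm<\sqrt3\,u=51.6\kms$. It is enough to prove this for a single stream. Put
\begin{equation}
\omega=w^2,\qquad \Delta=3-\vm^2>0,\qquad Y=\omega+3 .
\end{equation}

First, we pair points of the orbit. Let $\theta$ be the angle between $\hat z$ and the normal to the orbit. Choose the Earth's longitude $\phi$ so that $\hat z\cdot\hat r=\sin\theta\cos\phi$ and $\hat z\cdot\vec u=-\sin\theta\sin\phi$. Since $\hat r\cdot\vec u=0$, Eq.~(\ref{eq:V}) gives
\begin{equation}
v_\pm^2=Y+D_\pm,\qquad D_\pm=w(1\pm s)\sin\theta\sin\phi .
\end{equation}
Under $\phi\to-\phi$, $s$ and $n_\pm$ are even while $D_\pm$ is odd. Hence
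\begin{align}
H_{\vec w}&=\Big\langle\sum_\pm n_\pm\,\bar h(|D_\pm|)\Big\rangle,\label{eq:pair}\\
\bar h(D)&=\tfrac12\big[h(\sqrt{Y+D})+h(\sqrt{Y-D})\big].\nonumber
\end{align}

Second, we show that for all $0\le D\le Y$,
\begin{equation}
\bar h(D)\ge\frac{Y-\vm^2}{\sqrt{2Y-\vm^2}}=\frac{\omega+\Delta}{\sqrt{2\omega+3+\Delta}} .\label{eq:hbar}
\end{equation}
If $D\le Y-\vm^2$, both values of $v^2$ lie between $\vm^2$ and $2Y-\vm^2$. On this interval $h(v)\ge(v^2-\vm^2)/\sqrt{2Y-\vm^2}$, and averaging the two values gives Eq.~(\ref{eq:hbar}). If $D>Y-\vm^2$, we keep only the first term of $\bar h$. Since $h$ increases, this term is at least $\frac12h(\sqrt{2Y-\vm^2})$, which equals the right side of Eq.~(\ref{eq:hbar}).

Third, we bound the density. Equation~(\ref{eq:n}) gives
\begin{equation}
n_++n_-=\frac{t}{\sqrt{t^2-4}},\qquad t=2+\omega(1-\sin\theta\cos\phi).
\end{equation}
This function of $t$ is convex, its second derivative being $12t(t^2-4)^{-5/2}$. Since $\langle t\rangle=\omega+2$, Jensen's inequality gives
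\begin{equation}
\langle n_++n_-\rangle\ge\frac{\omega+2}{\sqrt{\omega(\omega+4)}} .\label{eq:nbar}
\end{equation}

Combining Eqs.~(\ref{eq:pair}), (\ref{eq:hbar}) and (\ref{eq:nbar}),
\begin{equation}
H_{\vec w}^2\ge\frac{(\omega+2)^2(\omega+\Delta)^2}{\omega(\omega+4)(2\omega+3+\Delta)} .
\end{equation}
The right side exceeds $\Delta$, because
\begin{multline}
(\omega+2)^2(\omega+\Delta)^2-\Delta\,\omega(\omega+4)(2\omega+3+\Delta)\\
=\big[\omega(\omega+2)-2\Delta\big]^2+\Delta\,\omega(\omega+4)>0 .
\end{multline}
This proves Eq.~(\ref{eq:A}).

The bound is nearly optimal. A stream normal to the orbit has $v_\pm^2=\omega+3$ all year and saturates Eq.~(\ref{eq:nbar}). Choosing $\omega=\Delta$ gives
\begin{equation}
\frac{H_{\vec w}}{\sqrt\Delta}=\frac{2(\Delta+2)}{\sqrt{(\Delta+3)(\Delta+4)}}<1.55
\end{equation}
for all $0<\Delta\le3$. The endpoint is exact: if $\vm^2>3$, a normal stream with $\omega<\vm^2-3$ gives no recoil of that energy, whatever the interaction.

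A stronger bound follows if the mean speed $\bar w=\int d^3w\,P\,w$ is known to be large. We have $h(v)\ge v-\vm$ and $|D_\pm|\le2V$. The quantity $\frac12(\sqrt{Y+D}+\sqrt{Y-D})$ decreases with $D$ and equals $V$ at $D=2V$, because $Y=V^2+1$. Thus $\bar h\ge\max(w-\vm,0)$. With $n_++n_-\ge1$, Eq.~(\ref{eq:pair}) gives
\begin{equation}
H(\vm)\ge\bar w-\vm .\label{eq:B}
\end{equation}
The mean speed is at least the magnitude of the mean velocity. For a halo with no bulk motion in the Galactic frame, the Sun's motion therefore ensures $\bar w\ge250\kms$, whatever the dispersion, anisotropy or substructure.

Finally, we allow the true orbit and an arbitrary running schedule. Write $\vec u=u_r\hat r+u_\phi\hat\phi$. For any stream, $\hat z\cdot\hat\phi\le0$ over a $180^\circ$ range of longitude. There Eq.~(\ref{eq:V}) gives $\vec V_+\cdot\hat\phi\le0$, and so
\begin{equation}
v_+^2\ge(V-|u_r|)^2+u_\phi^2 .
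\end{equation}
Everywhere on the orbit, $V\ge41.7\kms$, $|u_r|\le0.5\kms$ and $u_\phi\ge29.2\kms$. After subtracting $0.47\kms$ for the Earth's rotation, we still have $v_+\ge v_1\equiv50\kms$. Let $p$ be the smallest fraction of the exposure collected in any $180^\circ$ range of longitude. Since $n_+\ge1$,
\begin{equation}
H(\vm)\ge p\,v_1\Big(1-\frac{\vm^2}{v_1^2}\Big)\label{eq:C}
\end{equation}
for every $P$. This bound uses only the direct flow, which has not entered the Sun unless $w>6000\kms$ (see the Appendix).

\section{Direct Detection Rate}\label{sec:rate}

Equations~(\ref{eq:rate}) and (\ref{eq:A}) give the minimum spectrum
\begin{equation}
\frac{dR}{dE}\ge\sqrt3\,u\,\frac{\rho}{m_N}\,C_j\frac{\alpha\mu^2Z^2F^2}{E}\sqrt{1-\frac{E}{E_*}}\label{eq:floor}
\end{equation}
for $E<E_*$, where
\begin{equation}
E_*=\frac{6u^2m_r^2}{M}=7.2\keV\,\frac{M}{122\GeV}\Big(\frac{m_N}{m_N+M}\Big)^2 .
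\end{equation}
A detector with threshold below $E_*$ bounds $\mu$ for every halo. The normal stream shows that a detector with threshold above $E_*$ cannot. In germanium $E_*$ is at most about $4\keV$, so CDMS II, with its $10\keV$ threshold, gives no such bound at any mass. The XENONnT window of Ref.~\cite{XnT6} starts at $0.5\keV$, which is below $E_*$ for $m_N>44\GeV$.

To obtain numbers without modeling a detector, we compare our minimum spectrum with one that has already been excluded. Suppose an SI cross section $\sigma_0$ per nucleon is excluded at a mass $m_0<m_N$. The excluded rate per nucleus is
\begin{equation}
\frac{dR_0}{dE}=\frac{\rho}{m_0}\frac{M\sigma_AF^2}{2m_{r0}^2}\,\eta(v')
=\frac{\rho}{m_0}\frac{\sigma_AF^2}{E}\,v'^2\eta(v').\label{eq:ref}
\end{equation}
Here $m_{r0}$ is the reduced mass of $m_0$ and $M$, $v'=\vm m_r/m_{r0}$, and
\begin{equation}
\sigma_A=\sigma_0A^4\Big(\frac{m_0+m_u}{m_0+M}\Big)^2,\qquad M=Am_u ,
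\end{equation}
with $m_u=0.9315\GeV$. As is customary, we use the same Helm form factor for charge and SI scattering.

The function $\eta$ is the mean inverse speed of the standard halo \cite{Baxter}, given in the Appendix. It vanishes above $W=798\kms$. The standard halo serves only to specify which spectrum the experiment tested. It is not assumed to describe $N$.

We use the published limits through one rule: if a spectrum is excluded, so is any spectrum that is larger at every energy on every isotope. The larger signal consists of the excluded one plus independent Poisson events, whatever the detector response. If adding events cannot turn acceptance into rejection, the test rejects the larger signal with no greater probability, and the confidence level is preserved. This property is exact for counting tests, for the maximum gap method \cite{Yellin} used in Ref.~\cite{Cho}, and for likelihood ratios against a known background. For the profile likelihoods used by the xenon experiments it is an assumption. We also treat each detector as constant in time, so that only the averaged spectrum matters.

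Each of Eqs.~(\ref{eq:A}), (\ref{eq:B}) and (\ref{eq:C}) has the form $H\ge H_0\,\chi(\vm/v_c)$ with $\chi$ decreasing. Let $K$ be a constant such that
\begin{equation}
v'^2\eta(v')\le K\chi(v'/W)\qquad(0\le v'\le W).\label{eq:K}
\end{equation}
With speeds in km/s, $\bar w\ge250$, and $K$ taken from the Appendix, the three cases are
\begin{equation*}
\begin{array}{c|cccc}
{\rm Eq.}&\chi(x)&v_c&H_0&K\\ \hline
(\ref{eq:A})&\sqrt{1-x^2}&51.6&51.6&153\\
(\ref{eq:B})&1-x&250&250&245\\
(\ref{eq:C})&1-x^2&50&50p&170
\end{array}
\end{equation*}
Now suppose that $N$ is heavy enough that
\begin{equation}
m_r\ge m_{r0}W/v_c .\label{eq:mass}
\end{equation}
Then $\vm/v_c\le v'/W$, and at every energy
\begin{equation}
H(\vm)\ge\frac{H_0}{K}\,v'^2\eta(v').
\end{equation}
Comparing Eqs.~(\ref{eq:rate}) and (\ref{eq:ref}), the spectrum of $N$ lies above the excluded one unless
\begin{equation}
\boxed{\;\mu^2<\frac{K}{H_0}\,\frac{m_N}{m_0}\,\frac{\sigma_A}{C_j\,\alpha Z^2}\;}\label{eq:limit}
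\end{equation}
The ratio $m_r/m_{r0}$ and the cross section $\sigma_A$ both increase with $A$. We therefore cover all xenon isotopes by taking $A=124$ in Eq.~(\ref{eq:mass}) and $A=136$ in Eq.~(\ref{eq:limit}).

\begin{table*}[t]
\begin{tabular}{l|l|c|c|c|c|c}
\hline\hline
Velocity distribution&Input&$m_0$ [GeV]&$\sigma_0$ [cm$^2$]&$\sigma_A$ [GeV$^{-2}$]&$m_N$ [GeV]&$\mu_{\rm TeV}/\mu_B$\\
\hline
arbitrary&PandaX-4T \cite{PandaX3}&3&$1.1\times10^{-43}$&$8.88\times10^{-11}$&$\ge75$&$2.2\times10^{-7}$\\
arbitrary&XENONnT \cite{XnT5}&5&$6.0\times10^{-45}$&$1.07\times10^{-11}$&$\ge210$&$5.9\times10^{-8}$\\
arbitrary&XENONnT \cite{XnT6}&6&$2.5\times10^{-45}$&$5.99\times10^{-12}$&$\ge380$&$4.0\times10^{-8}$\\
\hline
any with $\bar w\ge250\kms$&XENONnT \cite{XnT6}&6&$2.5\times10^{-45}$&$5.99\times10^{-12}$&$\ge22$&$2.3\times10^{-8}$\\
any with $\bar w\ge250\kms$&LZ \cite{LZ}&40&$2.2\times10^{-48}$&$1.17\times10^{-13}$&$\ge540$&$1.3\times10^{-9}$\\
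\hline\hline
\end{tabular}
\caption{Limits $\mu<\mu_{\rm TeV}\sqrt{m_N/{\rm TeV}}$ from Eqs.~(\ref{eq:mass}) and (\ref{eq:limit}), for $j=\frac12$, $\rho=0.3\GeV/{\rm cm}^3$ and even exposure. The inputs $\sigma_0$ are published 90\% confidence limits. For spin $j$, multiply by $C_j^{-1/2}<\sqrt3$. The limits scale as $\rho^{-1/2}$.}\label{tab:lim}
\end{table*}

For example, XENONnT excludes $\sigma_0=2.5\times10^{-45}\,{\rm cm}^2$ at $m_0=6\GeV$ \cite{XnT6}, so that $\sigma_A=5.99\times10^{-12}\GeV^{-2}$. For an arbitrary halo, Eq.~(\ref{eq:mass}) requires $m_r\ge88.3\GeV$, which holds for $m_N\ge380\GeV$. With $K/H_0=2.97$, $\alpha Z^2=21.3$ and $\mu_B=296\GeV^{-1}$, we find for a Dirac fermion
\begin{equation}
\mu<4.0\times10^{-8}\,\mu_B\sqrt{m_N/{\rm TeV}} .
\end{equation}
Table~\ref{tab:lim} collects the results. Any other point on a published SI curve can be used in the same way.

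The table assumes even exposure, as we have not used the experiments' live-time records. For the true orbit and an arbitrary schedule, Eq.~(\ref{eq:C}) multiplies the first three limits by $1.07/\sqrt p$ and moves their lowest masses to 80, 230 and $430\GeV$. The factor is 1.5 for $p=\frac12$, and 2.1 if the least covered half year holds only a quarter of the data.

At $m_N=100\GeV$ the first row gives $f<6.8\times10^{-3}$ for every halo, below the value $1.04\times10^{-2}$ obtained in Ref.~\cite{Cho} for a Maxwellian. At $22\GeV$ the fourth row gives $f<7.4\times10^{-5}$, about 19 times below the best limit there.

Once the mean speed is known, the rest of the halo model adds little at high mass. If $N$ followed the standard halo, $H$ would be less than its mean laboratory speed, which is below $361\kms$, while $v'^2\eta$ reaches $139\kms$. The factor $K/H_0=0.98$ could then be lowered to no less than $139/361$. The same comparison would thus improve the last row by at most a factor 1.6.

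\section{Conclusion}\label{sec:con}

We have shown that DM with a magnetic moment produces at least the recoil spectrum of Eq.~(\ref{eq:floor}), whatever its velocity distribution. For a circular orbit the endpoint of this spectrum is exact, and its height at each energy is within a factor 1.55 of the best possible. Nuclear magnetic moments, the other electromagnetic moments of a neutral $N$, and the usual contact interactions can only raise it.

Xenon thresholds now lie below this endpoint. Direct detection therefore limits $\mu$ without a halo model and without an annihilation signal, as summarized in Table~\ref{tab:lim}. These limits rest on comparing spectra at every energy, including energies where the efficiency is small. A direct fit using the actual efficiency and live time should strengthen them and extend them to lower masses.

\vskip 0.5cm
\centerline{Appendix}
\vskip 0.2cm

For completeness we derive the known flow of Eqs.~(\ref{eq:V}) and (\ref{eq:n}), with $GM_\odot=1$. Put $\xi=r-z$ and seek a Hamilton--Jacobi function $wz+g(\xi)$, so that $\vec V=w\hat z+g'(\hat r-\hat z)$. Since $|\hat r-\hat z|^2=2\xi/r$ and $\hat z\cdot(\hat r-\hat z)=-\xi/r$, the energy condition $V^2=w^2+2/r$ becomes $g'^2-wg'=1/\xi$. Its roots are
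\begin{equation}
g'=\frac w2(1\mp s),\qquad s^2=1+\frac4{w^2\xi},
\end{equation}
which gives Eq.~(\ref{eq:V}) at any $r$.

For these roots $\vec V\cdot\nabla\xi=\mp ws\xi/r$ and $\nabla\cdot\vec V=2(\xi g')'/r$. Using $\xi\,ds/d\xi=-(s^2-1)/2s$, the continuity equation for $n_\pm(\xi)$ becomes
\begin{equation}
\xi\frac{d\ln n_\pm}{d\xi}=-\frac{(s\mp1)^2}{2s^2},
\end{equation}
with solution $n_\pm\propto(s\pm1)^2/s$. Each particle arrives on the $+$ flow from $\xi=\infty$, crosses the downstream axis $\xi=0$, and leaves on the $-$ flow. The condition $n_+\to1$ as $\xi\to\infty$ and conservation of flux at the axis fix the constants as in Eq.~(\ref{eq:n}).

Next consider a particle of the direct flow at $r=1$, with $\cos\psi=\hat z\cdot\hat r$. It has passed perihelion only if $\vec V_+\cdot\hat r>0$, which requires $\cos\psi>0$. Its angular momentum then obeys
\begin{equation}
L^2=\tfrac14w^2(s+1)^2\sin^2\psi\ge1+\cos\psi\ge1,
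\end{equation}
where we used $(s+1)^2\ge s^2-1$. The perihelion distance $d$ satisfies $w^2d^2+2d=L^2$. It exceeds the solar radius, $1/215$, for all $w<6000\kms$.

The standard halo has $v_0=238\kms$ and $v_{\rm esc}=544\kms$ \cite{Baxter}. We take the laboratory speed to be $v_E=254\kms$, so that $W=v_{\rm esc}+v_E$. For $v'<W$,
\begin{equation}
\eta(v')=\frac{{\rm erf}\,b-{\rm erf}\,a-\frac{2}{\sqrt\pi}(b-a)e^{-k^2}}{2v_E\big[{\rm erf}\,k-\frac{2}{\sqrt\pi}ke^{-k^2}\big]},
\end{equation}
where $k=v_{\rm esc}/v_0$, $a=(v'-v_E)/v_0$ and $b=\min[(v'+v_E)/v_0,k]$. With $x=v'/W$ and all entries in km/s, this formula gives
\begin{equation*}
\begin{array}{c|cccc}
v'&v'^2\eta&\dfrac{v'^2\eta}{\sqrt{1-x^2}}&\dfrac{v'^2\eta}{1-x}&\dfrac{v'^2\eta}{1-x^2}\\[2ex] \hline
200&98.5&101.7&131.4&105.1\\
300&138.6&149.6&222.1&161.4\\
325&139.3&152.5&235.0&167.0\\
350&136.1&151.4&242.4&168.5\\
375&129.3&146.5&244.0&166.0\\
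400&119.7&138.3&240.0&159.9\\
500&67.4&86.5&180.6&111.0\\
600&24.1&36.6&97.2&55.5\\
700&4.2&8.8&34.4&18.3
\end{array}
\end{equation*}
The three ratios vanish at $v'=0$, and also at $v'=W$, where $\eta$ has a double zero. They peak near 330, 370 and $345\kms$, with maxima below 153, 245 and $170\kms$ respectively. These are the constants $K$ of Eq.~(\ref{eq:K}).

\end{document}
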